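# Spheres, Signs and Volumes: On the Convergence of Iterated Correlation Matrices in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The CONCOR algorithm replaces a matrix by the Pearson correlation matrix of its rows and repeats this step. It has been observed since 1968 that the iterates converge to a matrix with entries $\pm1$, but the published proofs require at most four rows or a start close to the limit. We prove that convergence is typical in high dimensions. The proportion of $p\times p$ correlation matrices from which the iterates converge to a sign matrix tends to one as $p\to\infty$. Convergence also holds with probability tending to one for $p\times n$ data with i.i.d. entries that have a symmetric density and $4+\varepsilon$ moments, provided that $p/n\to\gamma\in(0,\infty]$. In addition, for every $p$ and almost every start, all but at most eight eigenvalues of the iterates tend to zero. The proofs rest on the injectivity of the iteration on projective classes of points on the sphere, and on lower bounds for its Jacobian.

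## 1. Introduction

Correlation matrices are a basic input to clustering. McQuitty [11] noticed that if one computes the correlations between the rows of a correlation matrix and repeats this operation, the entries approach $\pm1$. The limit splits the rows into two groups. Breiger, Boorman and Arabie [5] made this observation the basis of CONCOR ("convergence of iterated correlations"), a standard method for blockmodeling social networks. Chen [6] used the same sequence for seriation and visualization.

The convergence that gives the algorithm its name is an open problem, stated for instance in [6, Section 3.2] and [1]. Kruskal [10] analyzed starts close to a sign matrix; see [3] for a corrected local estimate. Global results are recent. Alhajj Hassan [2] treated $p=3$ rows and Cheng et al. [7] treated $p=4$. In these dimensions every orbit converges, and almost every limit is a sign matrix. Both proofs distinguish the possible kernels of the iterates, and both leave larger $p$ open. For large matrices the evidence is numerical: [1] reports convergence for square matrices with i.i.d. uniform entries and up to 2000 rows.

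This work addresses the high-dimensional case. It makes three contributions.

1. We prove convergence to a sign matrix with probability tending to one for a general class of random data, including the model of [1]. Consequently, the basin of the sign matrices asymptotically fills the set of correlation matrices.
2. In every dimension, we prove convergence for almost every data matrix whose centered rows are not too one-sided.
3. In every dimension and for almost every start, we show that at most eight eigenvalues survive in the limit.

We do not prove that the exceptional set has measure zero for each fixed $p$. Remark 2.7 describes what remains of that question.

Section 2 introduces the notation and states the results. The almost-everywhere statements are proved in Section 3, and the result on random data in Section 4.

## 2. Limits of iterated correlation matrices

### 2.1 Preliminaries

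Let $p,n\ge3$, $H_n=I-\mathbf 1\mathbf 1'/n$ and $H=H_p$. For $X\in\mathbb R^{p\times n}$ without constant rows, put
$$\operatorname{Cor}(X)=\operatorname{diag}(XH_nX')^{-1/2}\,XH_nX'\,\operatorname{diag}(XH_nX')^{-1/2}.$$
We study $R_0=\operatorname{Cor}(X)$ and
$$R_{k+1}=\operatorname{Cor}(R_k)=D_kR_kHR_kD_k,\qquad D_k=\operatorname{diag}(R_kHR_k)^{-1/2}.\tag{2.1}$$
A *sign matrix* is a matrix $ss'$ with $s\in\{-1,1\}^p$ nonconstant. Sign matrices are fixed points. Let $\mathcal E_p$ be the set of $p\times p$ correlation matrices, and let $\mathcal B_p$ consist of those $R_0\ne\mathbf 1\mathbf 1'$ whose iterates converge to a sign matrix. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, with $\lambda_j=0$ beyond the size of the matrix.

**Points on the unit sphere.** Let $\mathbb S_d$ be the set of $p$-tuples $x=(x_1,\dots,x_p)$ of unit vectors in $\mathbb R^d$, with uniform measure $\sigma_d$. Writing $\operatorname{av}$ for the average over $i$, set
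$$m=\operatorname{av}x_i,\quad y_i=x_i-m,\quad S=\operatorname{av}y_iy_i',\quad \mu=|m|,\quad V=\operatorname{tr}S=1-\mu^2 .$$
We call $x$ nonconstant if $V>0$. For a matrix $g$ with all $gx_i\ne0$, let $g\cdot x=(gx_i/|gx_i|)_i$. If $R$ is the Gram matrix of a nonconstant $x$, then
$$(RHR)_{ii}=p\,x_i'Sx_i=\sum_j(x_i'y_j)^2\ge(x_i'y_i)^2\ge(1-\mu)^2 .\tag{2.2}$$
As in [6, 7], $\operatorname{Cor}(R)$ is the Gram matrix of
$$Tx:=S^{1/2}\cdot x .$$
We write $\mu_k$ and $S_k$ for the values at step $k$. Thus $\mu_k^2$ is the average of all entries of $R_k$.

**Limiting rank.** The following lemma is proved in Section 3.1. Well-posedness is due to [2], and a local form of the eigenvalue estimate for $p=4$ appears in [7].

**Lemma 2.1.** *Let $R_0\in\mathcal E_p\setminus\{\mathbf 1\mathbf 1'\}$ and $K=4p^4$. All iterates are defined, and there is an integer $r\ge1$, the limiting rank, such that $\lambda_{r+1}(R_k)\to0$ and $\lambda_r(S_k)\ge(Kp)^{-2}$ for all $k\ge1$. If $r=1$, then $R_0\in\mathcal B_p$.*

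### 2.2 Random data

**Theorem 2.2 (High dimensions).** *Let the entries of $X$ be i.i.d. with a fixed symmetric density and $\mathbb E|X_{11}|^{4+\varepsilon}<\infty$ for some $\varepsilon>0$. Suppose that $p\to\infty$ and $p/n\to\gamma\in(0,\infty]$.*

1. *$\mathbb P(R_0\in\mathcal B_p)\to1$.*
2. *$\sup_k\mu_k\to0$ in probability. In particular, both groups in the limit have size $p/2+o_{\mathbb P}(p)$.*
3. *If $\gamma<\infty$, then with probability tending to one the limit is $ss'$, where $s=\operatorname{sign}\varphi$ for a unit vector $\varphi$ with $\varphi'R_0\varphi\ge\lambda_1(R_0)-o_{\mathbb P}(1)$. Moreover, $\|R_{k+1}-R_k\|_F\to\infty$ in probability for each fixed $k$.*

**Corollary 2.3 (Volume).** *As $p\to\infty$, $\operatorname{vol}(\mathcal B_p)/\operatorname{vol}(\mathcal E_p)\to1$.*

*Proof.* For standard normal entries and $n>p$, the density of $R_0$ on $\mathcal E_p$ is proportional to $(\det R)^{(n-p-2)/2}$ [12, Section 5.1]. Apply Theorem 2.2 with $n=p+2$. ∎

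**Remark 2.4.** Part 3 gives a rigorous form of the connection with principal components examined by Schwartz [15]. It also shows that the number of steps needed to reach a fixed Frobenius tolerance tends to infinity. Hence the dimension-free iteration count suggested by the experiments in [1] does not hold.

### 2.3 Almost every starting matrix

The next result holds in every dimension and is the main tool for Theorem 2.2.

**Theorem 2.5 (Almost every start).** *For all $p,n\ge3$ and Lebesgue-almost every $X\in\mathbb R^{p\times n}$, the following statements hold.*

1. *The limiting rank is at most $8$.*
2. *If $\limsup_k\mu_k\le1/3$, then $R_0\in\mathcal B_p$.*

The condition in part 2 can often be read off the data. For $\varphi\in\mathbb R^p$, define the imbalance $b(\varphi)=\operatorname{av}\operatorname{sign}\varphi_i$. Let $b^*(X)$ be the maximum of $b(\varphi)$ over all $\varphi$ in the range of $XH_n$ without zero coordinates. Then $b^*(X)\le1/3$ means that every hyperplane through the origin that avoids the centered rows leaves at least a third of them on each side.

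**Corollary 2.6 (Balanced data).** *We have $\sup_k\mu_k\le b^*(X)$. Hence $R_0\in\mathcal B_p$ for almost every $X$ with $b^*(X)\le1/3$. If $n\le p$ and the rows of $X$ are independent with arbitrary densities symmetric about $0$, then*
$$\mathbb P(R_0\notin\mathcal B_p)\le(ep/n)^ne^{-p/18}.$$

*Proof.* Let $Y$ have rows $x_i'$, where $x\in\mathbb S_d$, and let $g$ be standard normal in $\mathbb R^d$. Since $\mathbb E[g\operatorname{sign}(g'x_i)]=\sqrt{2/\pi}\,x_i$, we have $m=\sqrt{\pi/2}\,\mathbb E[g\,b(Yg)]$. Take the inner product with $m/|m|$ and use Cauchy–Schwarz on the event $|b(Yg)|>\delta$. This gives
$$\mu\le\delta+\sqrt{\tfrac\pi2\,\mathbb P(|b(Yg)|>\delta)},\qquad\delta\ge0.\tag{2.3}$$
At every step, the $x_i$ are positive multiples of the images of the centered rows under a common linear map. So $|b(Yg)|\le b^*(X)$ almost surely, which proves the first claim. The second follows from Theorem 2.5.

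For the third, multiply the rows by independent random signs, which preserves the law of $X$. By the Sauer–Shelah lemma, the range of $XH_n$ has at most $(ep/n)^n$ sign patterns in $\{-1,1\}^p$. Hoeffding's inequality yields
$$\mathbb P(b^*(X)>\delta)\le(ep/n)^ne^{-\delta^2p/2}.\tag{2.4}$$
Take $\delta=1/3$. ∎

The table collects the conclusions.

| Start | Dimensions | Conclusion |
|---|---|---|
| I.i.d. entries as in Theorem 2.2 | $p/n\to\gamma\in(0,\infty]$ | Sign matrix with probability $\to1$ |
| Uniform on $\mathcal E_p$ | $p\to\infty$ | Sign matrix with probability $\to1$ |
| Almost every $X$ with $b^*(X)\le1/3$ | All $p,n$ | Sign matrix |
| Almost every $X$ | All $p,n$ | Limiting rank at most $8$ |

**Remark 2.7.** For fixed $p$, Theorem 2.5 reduces almost-everywhere convergence to excluding orbits with limiting rank in $\{2,\dots,8\}$ and $\limsup_k\mu_k>1/3$. Our Jacobian bounds do not cover these. Theorem 2.2 also leaves out the regime $p/n\to0$.

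## 3. Proofs of Lemma 2.1 and Theorem 2.5

We show that the iteration is injective and expands volume, while the non-degenerate states within reach have only polynomially growing volume. The use of volume expansion to prove almost-everywhere convergence is in the spirit of Rantzer [13].

Throughout, $\langle A,B\rangle=\operatorname{tr}(A'B)$, and $\mathcal P_d$ is the cone of positive definite $d\times d$ matrices. Constants $c,C,L$ may depend on the dimensions and on $\delta$, but not on $k$. For nonconstant $x$, set
$$\kappa=V+m'Sm/V .$$

### 3.1 Proof of Lemma 2.1

**Lemma 3.1.** *For nonconstant $x\in\mathbb S_d$, we have $V(Tx)\ge p^{-2}$ and $V(Tx)\ge V/(3d\kappa)$.*

*Proof.* Put $a_i=x_i'y_i$ and $\rho_i^2=x_i'Sx_i$. These are the mean and the variance of the nonnegative numbers $1-x_i'x_j$, $1\le j\le p$. Hence $\rho_i^2\le pa_i^2$.

Let $z_i=S^{-1/2}y_i$, with the inverse taken on the range of $S$. Then $\operatorname{av}z_i=0$, $\operatorname{av}|z_i|^2=\operatorname{rank}S$ and $(Tx)_i'z_i=a_i/\rho_i$. By Cauchy–Schwarz,
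$$V(Tx)\operatorname{rank}S\ge\big(\operatorname{av}(a_i/\rho_i)\big)^2 .$$
This gives the first bound.

Next, $a_i=V-m'y_i$ and $|y_i|^2=2a_i-V$. Thus $\operatorname{av}a_i=V$, $\operatorname{av}a_i^2=V\kappa$ and $\operatorname{av}a_iy_i=-Sm$. Since $S\preceq VI$,
$$\operatorname{av}a_i\rho_i^2=V\,m'Sm-2|Sm|^2+\operatorname{av}(a_i\,y_i'Sy_i)\le3V^2\kappa .$$
Hölder's inequality gives $(\operatorname{av}(a_i/\rho_i))^2\ge V^3/\operatorname{av}(a_i\rho_i^2)$, and the second bound follows. ∎

*Proof of Lemma 2.1.* By Lemma 3.1 all iterates are defined, and $1-\mu_k\ge1/(2p^2)$ for $k\ge1$. So (2.2) gives $\|D_k\|^2\le K$, and
$$\lambda_j(R_{k+1})\le K\lambda_j(R_kHR_k)\le K\lambda_j(R_k)^2,\qquad k\ge1.$$
Thus $\lambda_j(R_k)\to0$ as soon as it falls below $1/K$. Let $r$ be the largest $j$ for which this never happens. Since
$$\lambda_r(R_kHR_k)=\lambda_r(HR_k^2H)\le p\lambda_r(HR_kH)=p^2\lambda_r(S_k),$$
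we get $\lambda_r(S_k)\ge(Kp)^{-2}$.

If $r=1$, all cluster points are sign matrices. There are finitely many of them and they are fixed, so continuity of $\operatorname{Cor}$ forces convergence. ∎

### 3.2 Injectivity

For nonconstant $u\in\mathbb S_d$ and $M\in\mathcal P_d$, define
$$\Phi_u(M)=M^{1/2}S(M^{1/2}\cdot u)M^{1/2}=M\,\operatorname{Cov}_i\Big(\frac{u_i}{\sqrt{u_i'Mu_i}}\Big)\,M,$$
where $\operatorname{Cov}_i$ is the empirical covariance. A special case of this map is used in [7]. If $\Phi_u(M)\succ0$, then $T(M^{1/2}\cdot u)$ equals $\Phi_u(M)^{1/2}\cdot u$ up to an orthogonal map. The map $\Phi_u$ is homogeneous of degree one, and for invertible $g$,
$$\Phi_u(g'Mg)=g'\,\Phi_{g\cdot u}(M)\,g .\tag{3.1}$$

The derivative of $\Phi_x$ at $I$ is the following operator on symmetric matrices:
$$\mathcal LB=BS+SB-\tfrac12\operatorname{av}\big[(x_i'Bx_i)(x_iy_i'+y_ix_i')\big].$$
Note that $\mathcal LI=S$. Let $S^\perp$ denote the symmetric matrices $B$ with $\langle B,S\rangle=0$. For such $B$ we have $\operatorname{av}x_i'By_i=0$. Since $x_i'Bx_i=m'Bm+(x_i+m)'By_i$, it follows that
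$$\langle B,\mathcal LB\rangle=\operatorname{av}q_i(By_i),\qquad q_i(v)=2|v|^2-(x_i'v)^2-(x_i'v)(m'v).\tag{3.2}$$
The key identity is
$$q_i(v)=\tfrac12\big(|v|^2-(m'v)^2\big)+\tfrac32\big(|v|^2-(x_i'v)^2\big)+\tfrac12(y_i'v)^2 .\tag{3.3}$$
It shows that (3.2) is nonnegative on $S^\perp$, and positive definite there if $S\succ0$.

**Lemma 3.2.** *The map $\Phi_u$ is injective on $\{M:\Phi_u(M)\succ0\}$.*

*Proof.* We adapt the argument by which negative definiteness of the Slutsky matrix yields the weak axiom of revealed preference [9]. Suppose $\Phi_u(M_0)=\Phi_u(M_1)\succ0$. Put
$$A=M_1^{-1}-M_0^{-1},\quad Q_t=M_0^{-1}+tA,\quad\Phi_t=\Phi_u(Q_t^{-1}),\quad f(t)=\frac{\langle A,\Phi_t\rangle}{\langle Q_0,\Phi_t\rangle}$$
for $0\le t\le1$. The denominator is positive because $\Phi_t\succeq0$ is nonzero.

Fix $t$, and let $g=Q_t^{-1/2}$, $x=g\cdot u$ and $B=-gAg$. By (3.1), $\Phi_t=gSg$ and $\dot\Phi_t=g(\mathcal LB)g$. With $B^\circ=B-\langle B,S\rangle I/V\in S^\perp$, we obtain
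$$\langle Q_0,\Phi_t\rangle^2\dot f=\langle A,\dot\Phi_t\rangle\langle Q_t,\Phi_t\rangle-\langle A,\Phi_t\rangle\langle Q_t,\dot\Phi_t\rangle=-V\langle B^\circ,\mathcal LB^\circ\rangle\le0 .$$
Since $f(0)=f(1)$, the function $f$ is constant. At $t=0$ we have $S\succ0$, so $B^\circ=0$. Hence $M_1$ is a multiple of $M_0$, and homogeneity gives $M_1=M_0$. ∎

### 3.3 Volume expansion

The measure $\nu(dM)=(\det M)^{-(d+1)/2}dM$ on $\mathcal P_d$ is invariant under $M\mapsto g'Mg$. By (3.1), the Jacobian of $\Phi_u$ at $M$ with respect to $\nu$ is
$$\mathcal J(x)=\det\mathcal L\,/\,(\det S)^{(d+1)/2},\qquad x=M^{1/2}\cdot u .$$

**Lemma 3.3.** *Let $x\in\mathbb S_d$ with $d\ge2$ and $S\succ0$. Then $\mathcal J(x)>0$, and the following bounds hold.*

1. *If $\mu\le0.35$, then $\mathcal J(x)\ge1.04$.*
2. *If $d\ge3$, then $\displaystyle\mathcal J(x)\ge\Big(\frac{2^{d-4}}{3d}\cdot\frac{V(x)}{V(Tx)}\Big)^{(d+1)/2}$.*

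*Proof.* **A general bound.** Suppose that $A\succ0$, $\alpha>\beta\ge0$ and vectors $\ell_i$ satisfy
$$q_i(v)\ge\alpha\,v'Av-\beta(\ell_i'v)^2\ \text{ for all }v,\qquad\ell_i'A^{-1}\ell_i\le1 .\tag{3.4}$$
Let $\theta_1\ge\dots\ge\theta_d$ be the eigenvalues of $A^{-1}S$, and put
$$N=\frac{d(d+1)}2-1,\qquad J_0=\prod_{j<l}\frac{\theta_j+\theta_l}{2\sqrt{\theta_j\theta_l}}\ge1,\qquad\tau=d-\frac{\operatorname{av}(\ell_i'A^{-1}y_i)^2}{\operatorname{tr}A^{-1}S}.$$
We claim that
$$\mathcal J\ge\alpha^{N-\tau}(\alpha-\beta)^\tau\,(\det A)^{(d+1)/2}\,\frac{\operatorname{tr}A^{-1}S}{V}\,J_0 .\tag{3.5}$$

Define $\mathcal AB=(ABS+SBA)/2$. Then $\langle B,\mathcal AB\rangle=\operatorname{av}(By_i)'A(By_i)$ and $\mathcal A(A^{-1})=S$. The substitution $B=A^{-1/2}\hat BA^{-1/2}$ gives
$$\det\mathcal A=(\det A\det S)^{(d+1)/2}J_0.$$
Let the subscript $\perp$ denote compression to $S^\perp$. If an operator $\mathcal K$ satisfies $\mathcal KB_0=S$, expanding in a basis made of $B_0$ and a basis of $S^\perp$ gives $\langle B_0,S\rangle\det\mathcal K=\|S\|_F^2\det\mathcal K_\perp$. Applying this to $\mathcal L$ and to $\mathcal A$ yields
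$$\det\mathcal L=\det\mathcal A\cdot\frac{\operatorname{tr}A^{-1}S}{V}\cdot\frac{\det\mathcal L_\perp}{\det\mathcal A_\perp}.$$

Consider the form $\operatorname{av}(\ell_i'By_i)^2$ on $S^\perp$. Its eigenvalues $\pi_1,\dots,\pi_N$ relative to $\mathcal A_\perp$ lie in $[0,1]$. For the norm $\operatorname{tr}(B'ABS)^{1/2}$ on all $d\times d$ matrices, the functional $B\mapsto\ell_i'By_i$ has squared norm at most $y_i'S^{-1}y_i$, whose average is $d$. In this norm $A^{-1}$ is orthogonal to $S^\perp$ and has squared length $\operatorname{tr}A^{-1}S$. Bessel's inequality therefore gives $\sum_j\pi_j\le\tau$.

A real matrix with positive definite symmetric part has determinant at least that of its symmetric part (Ostrowski–Taussky [8, Section 7.8]). By (3.2), (3.4) and the concavity of the logarithm,
$$\frac{\det\mathcal L_\perp}{\det\mathcal A_\perp}\ge\prod_j(\alpha-\beta\pi_j)\ge\alpha^{N-\tau}(\alpha-\beta)^\tau .$$
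This proves (3.5).

**Part 1.** We have $|(x_i'v)(m'v)|\le0.175\,((x_i'v)^2+|v|^2)$. So (3.4) holds with $A=I$, $\ell_i=x_i$, $\alpha=1.825$ and $\alpha-\beta=0.65$. Moreover, $\operatorname{av}(x_i'y_i)^2\ge V^2$, so $\tau\le d-V\le d-0.8775$. For $d=2$, (3.5) gives
$$\mathcal J\ge1.825^{0.8775}\,0.65^{1.1225}>1.04.$$
Passing from $d$ to $d+1$ multiplies this bound by $1.825^d\cdot0.65>1$.

**Part 2.** Take $A=I-mm'$, so that $\det A=V$ and $\operatorname{tr}A^{-1}S=\kappa$. The form
$$q_i(v)-2v'Av=-(y_i'v)(2m'v+x_i'v)$$
has at most one negative eigenvalue, and $q_i(v)\ge\frac12v'Av$ by (3.3). Hence (3.4) holds with $\alpha=2$, $\beta=3/2$ and suitable $\ell_i$. Since $\tau\le d$, we get
$$\mathcal J\ge2^{N-2d}\,\kappa\,V^{(d-1)/2}J_0>0\qquad(d\ge2).$$

Now let $d\ge3$, and let $\bar\theta$ be the mean of $\theta_2,\dots,\theta_d$. The matrix $S^{1/2}A^{-1}S^{1/2}$ is a rank-one perturbation of $S$, so interlacing gives $(d-1)\bar\theta\le V$. Keep only the factors of $J_0$ with $j=1$, and use that $\theta\mapsto\log((\theta_1+\theta)^2/\theta)$ is convex. Then
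$$VJ_0^{2/(d-1)}\ge\frac{(d-1)(\theta_1+\bar\theta)^2}{4\theta_1}=\frac{(\kappa+(d-2)\theta_1)^2}{4(d-1)\theta_1}\ge\frac{d-2}{d-1}\,\kappa .$$
Since $\big(\frac{d-2}{d-1}\big)^{(d-1)/2}\ge\frac12$ and $N-2d-1=(d+1)(d-4)/2$, we obtain $\mathcal J\ge(2^{d-4}\kappa)^{(d+1)/2}$. Lemma 3.1 completes the proof. ∎

### 3.4 Orbits that stay non-degenerate

Fix $r\ge2$ and $\delta\in(0,1)$. Let $\mathcal G(\delta,a)$ be the compact set of $u\in\mathbb S_r$ with $S(u)\succeq\delta I$ and, in case $r\le8$, also $\mu(u)\le a$. Put
$$Z_k=\{u\in\mathbb S_r:\ T^ju\in\mathcal G(\delta,0.35)\text{ for }0\le j\le k\}.$$

**Lemma 3.4.** *There are $c,C>0$ such that $\sigma_r(Z_k)\le Ce^{-ck}$ for all $k\ge1$.*

*Proof.* For nonconstant $u$, let
$$\Omega_k(u)=\{M:\ \tfrac12I\preceq M\preceq2I,\ M^{1/2}\cdot u\in Z_k\}.$$
By Lemma 3.2, $\Phi_u^k$ is injective on this set. Its Jacobian there is at least $C^{-1}e^{2ck}$. For $r\le8$ this follows from part 1 of Lemma 3.3. For $r\ge9$ it follows from part 2, because $2^{r-4}/(3r)\ge32/27$, the ratios of $V$ telescope, and $\delta\le V\le1$.

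Let $M\in\Phi_u^k(\Omega_k(u))$ and $x=M^{1/2}\cdot u$. Along the orbit $\delta I\preceq S\preceq I$, so $\frac12\delta^kI\preceq M\preceq2I$. Moreover, $\operatorname{av}x_ix_i'\succeq\delta I$. By Cauchy–Binet, there is an $r$-element set $\Lambda$ for which $(x_i)_{i\in\Lambda}$ has Gram determinant at least $\delta^r$. Thus $G=(u_i'Mu_j)_{i,j\in\Lambda}$ satisfies
$$\tfrac12\delta^k\le G_{ii}\le2,\qquad\det G\ge\delta^r\prod_iG_{ii}.$$
The map $M\mapsto G$ preserves $\nu$. Integrating out the off-diagonal entries, which satisfy $|G_{ij}|\le\sqrt{G_{ii}G_{jj}}$, bounds the $\nu$-measure of these $G$ by
$$C\prod_i\int_{\delta^k/2}^2\frac{dG_{ii}}{G_{ii}}\le Ck^r.$$
Summing over $\Lambda$ and changing variables gives $\nu(\Omega_k(u))\le Ck^re^{-2ck}$, uniformly in $u$.

For $\frac12I\preceq M\preceq2I$, the maps $u\mapsto M^{1/2}\cdot u$ have uniformly bounded Jacobians. Integrating over $u$ and applying Fubini's theorem finishes the proof. ∎

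### 3.5 Proof of Theorem 2.5

The iteration need not attain its limiting rank in finite time. We therefore transfer Lemma 3.4 from $\mathbb S_r$ to $\mathbb S_d$.

**Step 1: two regularity properties.** First, *if $d<p$, then preimages under $T$ of $O(d)$-invariant null subsets of $\mathbb S_d$ are null.* By Fubini's theorem, a set is $\sigma_d$-null if and only if, for almost every $u$, its preimage under $M\mapsto M^{1/2}\cdot u$ is $\nu$-null. Since $S\succ0$ almost everywhere, Lemma 3.3 shows that, for almost every $u$, the map $\Phi_u$ is a local diffeomorphism outside a null set. The assertion follows.

Second, *$T$ is a local diffeomorphism at every $u\in\mathbb S_r$ with $S(u)\succ0$.* Put $\Theta(g)=S(g\cdot u)^{1/2}g$ for invertible $g$. Then
$$T(g\cdot u)=\Theta(g)\cdot u,\qquad\Theta(g)'\Theta(g)=\Phi_u(g'g),\qquad\Theta(Og)=O\Theta(g)\ \text{ for }O\in O(r).$$
Since $\mathcal L$ is invertible, $\Theta$ is a submersion at $I$. Hence the range of $dT_u$ contains the tangent space of the $GL_r$-orbit through $Tu$. Modulo this space, $dT_u$ agrees with the derivative of the diffeomorphism $\tilde u\mapsto S(u)^{1/2}\cdot\tilde u$. So $dT_u$ is onto.

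**Step 2: coordinates near rank $r$.** Let $3\delta=(Kp)^{-2}$ and $\mathcal G=\mathcal G(\delta,0.35)$. For $u\in\mathcal G$ and a small symmetric $p\times p$ matrix $B$, let $\Xi$ have rows $\sqrt{1-B_{ii}}\,u_i'$, and put $R=\Xi\Xi'+B$. Let $P$ be the orthogonal projection onto the range of $H\Xi$, and $D=\operatorname{diag}(RHR)^{-1/2}$. Since $(H-P)\Xi=0$,
$$\operatorname{Cor}(R)=\Xi_+\Xi_+'+B_+,\qquad\Xi_+=DRH\Xi(\Xi'H\Xi)^{-1/2},\qquad B_+=DB(H-P)BD .$$
Let $u_+$ consist of the normalized rows of $\Xi_+$. The map $(u,B)\mapsto(u_+,B_+)$ is smooth near $\mathcal G\times\{0\}$. It sends $(u,0)$ to $(Tu,0)$, and $B_+$ vanishes to second order at $B=0$.

Thus there is $L\ge1$ such that $T$ is $L$-Lipschitz on $\mathcal G$ and, for all small $\varepsilon$, all $u,\tilde u\in\mathcal G$ and $\|B\|,\|\tilde B\|\le\varepsilon$,
$$\|B_+\|\le L\|B\|^2,\qquad|u_+-Tu|\le L\|B\|,\tag{3.6}$$
$$\begin{aligned}|(u_+-Tu)-(\tilde u_+-T\tilde u)|&\le L\big(\varepsilon|u-\tilde u|+\|B-\tilde B\|\big),\\ \|B_+-\tilde B_+\|&\le L\varepsilon\big(|u-\tilde u|+\|B-\tilde B\|\big).\end{aligned}\tag{3.7}$$

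By Step 1 and compactness, there are $c_0,\eta>0$ with $|Tu-T\tilde u|\ge2c_0|u-\tilde u|$ whenever $u,\tilde u\in\mathcal G$ and $|u-\tilde u|\le\eta$. For small $\varepsilon$, (3.7) then gives the following implication. If $|u-\tilde u|\le\eta$ and $\|B-\tilde B\|\le\sqrt\varepsilon\,|u-\tilde u|$, then
$$c_0|u-\tilde u|\le|u_+-\tilde u_+|\le3L|u-\tilde u|,\qquad\|B_+-\tilde B_+\|\le\sqrt\varepsilon\,|u_+-\tilde u_+| .\tag{3.8}$$

**Step 3: a null set.** Let $2\le r\le d<p$. Let $\mathcal Y$ be the $O(d)$-invariant set of $x\in\mathbb S_d$ whose Gram matrix $R_0$ and its iterates satisfy

- $\sum_{j>r}\lambda_j(R_0)<\varepsilon$;
- $\lambda_r(S_k)\ge3\delta$ for all $k\ge0$;
- $\mu_k\le0.34$ for all $k\ge0$, in case $r\le8$.

We show that $\mathcal Y$ is null for small $\varepsilon$. Write $x_i=(\sqrt{1-|w_i|^2}\,u_i,\,w_i)$ with $u\in\mathbb S_r$ and $w_i\in\mathbb R^{d-r}$. Countably many orthogonal images of $\mathcal Y\cap\{\sum_i|w_i|^2<\varepsilon\}$ cover $\mathcal Y$. By Fubini's theorem, it suffices to fix $w$ with $\sum_i|w_i|^2<\varepsilon$ and show that the section $\mathcal Y_w\subset\mathbb S_r$ is null.

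Let $(u^{(k)},B_k)$ be the orbit of $(u,(w_i'w_j)_{i,j})$ under the map of Step 2, where $u\in\mathcal Y_w$. If $\varepsilon$ is small, induction and (3.6) show that
$$\|B_k\|\le\varepsilon,\qquad L\|B_k\|\le2^{-2^k},\qquad u^{(k)}\in\mathcal G(2\delta,0.345).$$
The last assertion holds because the Gram matrix of $u^{(k)}$ is within $O(\varepsilon)$ of $R_k$.

By (3.6), $|u^{(k+j)}-T^ju^{(k)}|\le(2L)^j\|B_k\|$ until $T^ju^{(k)}$ first leaves $\mathcal G$. Since $\mathcal G(2\delta,0.345)$ is compact and lies in the interior of $\mathcal G$, it follows that $u^{(k)}\in Z_{\lfloor c2^k\rfloor}$ for all large $k$, uniformly in $u$.

Now split $\mathcal Y_w$ into at most $C^k$ sets of diameter at most $\eta(3L)^{-k}$. All their points start with the same $B_0$. By (3.8), on each of these sets the map $u\mapsto u^{(k)}$ has an inverse with Lipschitz constant at most $c_0^{-k}$. Lemma 3.4 gives
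$$\sigma_r(\mathcal Y_w)\le C^k\sigma_r(Z_{\lfloor c2^k\rfloor})\longrightarrow0 .$$

**Step 4: conclusion.** The centered and normalized rows of $X$ form a point $x\in\mathbb S_{n-1}$, and preimages of null sets under $X\mapsto x$ are null.

Suppose first that $d=n-1<p$. If the theorem fails at $x$, then the limiting rank $r$ is at least $2$, and either $r\ge9$ or $\limsup_k\mu_k\le1/3$. By Lemma 2.1, $T^kx$ belongs to the corresponding set $\mathcal Y$ for some $k$. Steps 1 and 3 show that such $x$ form a null set.

If $n>p$, then $R_0$ is almost everywhere positive definite. In that case $t=1/(\mathbf 1'R_0^{-1}\mathbf 1)\in(0,1)$ and
$$R_0=(1-t)\tilde R+t\mathbf 1\mathbf 1',$$
where $\tilde R$ is a correlation matrix of rank $p-1$ with $\operatorname{Cor}(\tilde R)=\operatorname{Cor}(R_0)$. The Gram map is a submersion from the spanning configurations in $\mathbb S_d$ onto the manifold of correlation matrices of rank $d\le p$. By the case $d=p-1$, the exceptional $\tilde R$ are null in their manifold. The map $(t,\tilde R)\mapsto R_0$ is smooth between manifolds of equal dimension, so the exceptional $R_0$ are null in $\mathcal E_p$. Their preimage under the submersion $X\mapsto R_0$ is null as well. ∎

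## 4. Proof of Theorem 2.2

Since $X$ has a density, part 1 follows from part 2 and Theorem 2.5. For $\gamma=\infty$, part 2 follows from Corollary 2.6 and (2.4). We therefore assume $\gamma<\infty$ and, after rescaling, $\mathbb EX_{11}^2=1$. All limits of random quantities are in probability, and "w.h.p." means with probability tending to one.

### 4.1 Notation

Let $W=XX'/n$ and $\lambda_+=(1+\sqrt\gamma)^2$. The spectral distribution of $W$ converges to the Marčenko–Pastur law $F_\gamma$, whose support has right endpoint $\lambda_+$, and $\|W\|\to\lambda_+$ [4, Chapters 3 and 5]. Write $\beta_j$ for the moments of $F_\gamma$, so that $\beta_1=1$ and $\beta_j^{1/j}\to\lambda_+$. Put
$$D=\operatorname{diag}(XH_nX'/n)^{-1/2},\qquad\zeta_k=\min_i(R_kHR_k)_{ii}.$$

We call a sequence of random $p\times p$ matrices $E$ *negligible* if $\|E\|=O_{\mathbb P}(1)$ and, for every $j\ge0$,
$$\max_i\big(|EW^je_i|+|E'W^je_i|\big)\to0 .$$

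For $\varphi\ne0$ in the range of $R_k$, define $\varrho_k(\varphi)=|\varphi|^2/\varphi'R_k^\dagger\varphi$, where $\dagger$ denotes the pseudoinverse. For any factorization $R_k=YY'$,
$$\varrho_k(\varphi)=\max\{|\varphi|^2/|g|^2:\ Yg=\varphi\}.$$
By Cauchy–Schwarz, $\varrho_k(\varphi)\le\varphi'R_k\varphi/|\varphi|^2$.

### 4.2 Structure of the proof

We use three claims, proved in Sections 4.3–4.5.

- **(i)** We have $\|D-I\|\to0$. For each fixed $k$, the matrix $R_k-W^{2^k}/\beta_{2^k}$ is negligible and $\zeta_k\to\beta_{2^{k+1}}/\beta_{2^k}^2$.
- **(ii)** For each $\delta>0$ there is $\eta>0$ such that, w.h.p., every unit vector $w$ with $|Xw|^2/n\ge\lambda_+-\eta$ satisfies $|b(Xw)|\le\delta$.
- **(iii)** If $\varphi\ne0$ lies in the range of $R_{k+1}$, then $D_k^{-1}\varphi$ lies in the range of $R_k$, and $\varrho_k(D_k^{-1}\varphi)^2\ge\zeta_k\,\varrho_{k+1}(\varphi)$.

Claim (iii) carries information from an arbitrarily late step back to the data without changing any signs. We first deduce the theorem.

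Fix $\delta\in(0,1/4)$, and take $\eta$ from (ii). Choose $c\in(0,1/4)$ with $\frac\pi2\sqrt{2ec}<\delta^2$. Then choose $k_0$ with $(c\beta_{2^{k_0}})^{2^{-k_0}}>\lambda_+-\eta/2$. By (i), $\mu_k^2\le\|R_k\|/p\to0$ for fixed $k$, and
$$\Pi:=c^{2^{-k_0}}\prod_{j<k_0}\zeta_j^{2^{-j-1}}\longrightarrow(c\beta_{2^{k_0}})^{2^{-k_0}} .$$
So w.h.p. the conclusion of (ii) holds, $\mu_k\le\delta$ for $k\le k_0$, and $\Pi\ge\|D\|^2(\lambda_+-\eta)$. On this event we show by induction that $\mu_k\le2\delta$ for all $k$.

Let $k>k_0$, and suppose that $\mu_j\le2\delta$ for $j<k$. Then $\zeta_j\ge1/4$ by (2.2). Take $\varphi$ with $\varrho_k(\varphi)\ge c$, and put $\varphi_j=D_j^{-1}\cdots D_{k-1}^{-1}\varphi$. Since $\sqrt{c/4}\ge c$, claim (iii) gives $\varrho_j(\varphi_j)\ge c$ for $k_0\le j<k$. Applying it $k_0$ more times yields
$$\varrho_0(\varphi_0)\ge\Pi\ge\|D\|^2(\lambda_+-\eta),\qquad\operatorname{sign}\varphi_0=\operatorname{sign}\varphi .\tag{4.1}$$
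Use the factorization of $R_0$ with $Y=DXH_n/\sqrt n$. It shows that $\varphi_0$ is a positive multiple of $DXw$ for a unit vector $w$ with $|Xw|^2/n\ge\lambda_+-\eta$. Hence $|b(\varphi)|\le\delta$.

Now let $\varphi=R_k^{1/2}g$, where $g$ is standard normal in $\mathbb R^p$ and $X$ is held fixed. Then $\varrho_k(\varphi)\ge g'R_kg/|g|^2$. Since $\operatorname{tr}R_k=p$, we have $\mathbb E\exp(-t\,g'R_kg/p)\le(1+2t)^{-1/2}$ for $t>0$. Taking $t=1/(4c)$ gives $\mathbb P_g(g'R_kg\le2cp)\le\sqrt{2ec}$. Also $\mathbb P_g(|g|^2>2p)\le2/p$. Therefore
$$\mathbb P_g(|b(\varphi)|>\delta)\le\sqrt{2ec}+2/p,$$
and (2.3) gives $\mu_k\le2\delta$ for large $p$. This completes the induction and proves part 2.

For part 3, suppose that $R_k\to ss'$. For large $k$, the vector $\varphi=R_ks$ has signs $s$ and satisfies $\varrho_k(\varphi)\ge c$. So (4.1) applies, with $\eta$ arbitrarily small. Since $\lambda_1(R_0)\le\|D\|^2\|W\|\to\lambda_+$, the vector $\varphi_0/|\varphi_0|$ has the required property. Finally, negligible matrices have Frobenius norm $o_{\mathbb P}(\sqrt p)$, so (i) gives
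$$\frac1p\|R_{k+1}-R_k\|_F^2\to\int\Big(\frac{t^{2^{k+1}}}{\beta_{2^{k+1}}}-\frac{t^{2^k}}{\beta_{2^k}}\Big)^2F_\gamma(dt)>0 .$$

### 4.3 Proof of claim (i)

We first show that, for every $j$,
$$\max_i|(W^j)_{ii}-\beta_j|\to0 .\tag{4.2}$$
Let $X_i'$ be the rows of $X$, and fix $z$ with $\operatorname{Im}z>0$. With $A_i=(n^{-1}\sum_{l\ne i}X_lX_l'-zI)^{-1}$, the Schur complement formula gives
$$(W-zI)^{-1}_{ii}=-\big(z+z\,X_i'A_iX_i/n\big)^{-1}.$$
For $q=2+\varepsilon/2$, the moment bound for quadratic forms [4, Lemma B.26] gives $\mathbb E|X_i'A_iX_i-\operatorname{tr}A_i|^q\le Cn^{q/2}$. By the rank-one perturbation inequality, the traces of the $A_i$ differ from one another by at most $2/\operatorname{Im}z$.

A union bound now shows that the diagonal entries of $(W-zI)^{-1}$ differ from their average by $o_{\mathbb P}(1)$, uniformly in $i$. This average converges to the Stieltjes transform of $F_\gamma$. Thus the spectral measures of $W$ at the vectors $e_i$ converge weakly to $F_\gamma$, uniformly in $i$. Their supports are bounded by $\|W\|$, which proves (4.2).

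Next, let $\bar X=X\mathbf 1/n$, so that $|\bar X|^2\le\|W\|$. Multiplying the rows, or the columns, of $X$ by independent random signs preserves its law. The second operation also leaves $W$ unchanged. Applying Hoeffding's inequality to these signs gives
$$\max_i\frac{|e_i'W^j\mathbf 1|}{\sqrt p}+\max_i|e_i'W^j\bar X|=O_{\mathbb P}\Big(\sqrt{\frac{\log p}{p}}\Big).$$
Hence $I-H$ and $\bar X\bar X'$ are negligible.

Negligible matrices are closed under sums, products and multiplication by $W$. They include all matrices whose norm tends to zero, and their diagonal entries tend to zero uniformly. Since $R_0=D(W-\bar X\bar X')D$, (4.2) shows that $\|D-I\|\to0$ and that $R_0-W$ is negligible.

If $R_k-W^{2^k}/\beta_{2^k}$ is negligible, so is $R_kHR_k-W^{2^{k+1}}/\beta_{2^k}^2$. By (4.2), the diagonal of $R_kHR_k$ converges uniformly to $\beta_{2^{k+1}}/\beta_{2^k}^2$. Substituting this into (2.1) completes the induction.

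### 4.4 Proof of claim (ii)

We first show that $Xw$ has few small coordinates, following the idea of no-gaps delocalization [14]. It suffices to prove the claim with $5\delta$ in place of $\delta$, where $\delta<1$. Fix $L$ with $\|X\|\le L\sqrt p$ w.h.p., and put
$$\omega(t)=\sup_{n,\ |w|=1}\mathbb P(|X_1'w|\le t).$$
Then $\omega(t)\to0$ as $t\to0$. Indeed, if some $|w_j|\ge\sqrt t$, condition on the other coordinates and use that $X_{11}$ has a density. Otherwise, apply the Berry–Esseen theorem.

Choose $\tau>0$, then $\xi\in(0,1)$, and then $h\in(0,\lambda_+/2)$ such that
$$4\,\omega\big(\tau\sqrt{8/\delta}\big)^{\delta/2}\le e^{-1},\qquad(1+2L/\tau)^\xi\le e^{1/2},$$
$$2\xi\log(e/\xi)<\delta^2/4,\qquad F_\gamma((\lambda_+-2h,\infty))<\xi .$$
For $\Lambda\subset\{1,\dots,p\}$, let $X_\Lambda$ consist of the rows in $\Lambda$. Let $E_\Lambda$ be the span of the eigenvectors of $n^{-1}\sum_{i\notin\Lambda}X_iX_i'$ with eigenvalues above $\lambda_+-h$. Then $E_\Lambda$ is independent of $X_\Lambda$, and w.h.p. $\dim E_\Lambda\le\dim E_\emptyset\le\xi p$ for all $\Lambda$.

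Put $l=\lceil\delta p\rceil$. We claim that w.h.p.
$$|X_\Lambda v|\ge\tau\sqrt p\,|v|\qquad\text{for all }|\Lambda|=l\text{ and }v\in E_\Lambda .\tag{4.3}$$
For a fixed unit vector $v$, the inequality $|X_\Lambda v|\le2\tau\sqrt p$ forces at least $l/2$ coordinates of $X_\Lambda v$ to have modulus at most $\tau\sqrt{8/\delta}$. This has probability at most $2^l\omega(\tau\sqrt{8/\delta})^{l/2}$. Condition on the rows outside $\Lambda$, and take a $(\tau/L)$-net of the unit sphere of $E_\Lambda$ with at most $(1+2L/\tau)^{\xi p}$ points. A union bound over the net and over $\Lambda$ gives probability at most $e^{-p/2}$. This proves (4.3).

Let $\theta\in(0,\tau/2)$ and $\eta>0$ be small. Work on the event where the preceding bounds hold and $\|W\|\le\lambda_++\eta$. Let $w$ be a unit vector with $|Xw|^2/n\ge\lambda_+-\eta$.

Suppose that $|X_i'w|\le\theta$ for all $i$ in a set $\Lambda$ of size $l$. The spectral theorem gives
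$$\Delta^2:=\operatorname{dist}(w,E_\Lambda)^2\le(2\eta+\theta^2p/n)/h .$$
By (4.3), $|X_\Lambda w|\ge(\tau(1-\Delta)-L\Delta)\sqrt p$. For small $\theta$ and $\eta$ this exceeds $\tau\sqrt p/2$, contradicting $|X_\Lambda w|\le\theta\sqrt p$. Thus at most $\delta p$ coordinates of $Xw$ have modulus at most $\theta$.

Let $\tilde w$ be the projection of $w$ onto $E_\emptyset$. Then $|X(w-\tilde w)|^2\le2L^2p\eta/h$, which is at most $\delta p\theta^2$ after decreasing $\eta$. So the signs of $Xw$ and $X\tilde w$ differ in at most $2\delta p$ places, and
$$|b(Xw)-b(X\tilde w)|\le4\delta .$$

Finally, multiplying the rows by independent random signs changes neither the law of $X$ nor the space $E_\emptyset$. By the Sauer–Shelah lemma, the vectors $Xv$ with $v\in E_\emptyset$ have at most $(e/\xi)^{2\xi p}$ sign patterns in $\{-1,0,1\}^p$. By Hoeffding's inequality, each pattern has absolute imbalance above $\delta$ with probability at most $2e^{-\delta^2p/2}$. Our choice of $\xi$ gives $|b(Xv)|\le\delta$ for all $v\in E_\emptyset$, w.h.p. Hence $|b(Xw)|\le5\delta$.

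### 4.5 Proof of claim (iii)

By (2.1), $R_{k+1}=YY'$ with $Y=D_kR_kH$. Choose $g$ with $\varphi=Yg$ and $\varrho_{k+1}(\varphi)=|\varphi|^2/|g|^2$. Then $\psi:=D_k^{-1}\varphi=R_kHg$ lies in the range of $R_k$, and
$$\psi'R_k^\dagger\psi=g'HR_kHg=(Hg)'\psi\le|g|\,|\psi| .$$
Consequently,
$$\varrho_k(\psi)^2\ge\frac{|\psi|^2}{|g|^2}\ge\zeta_k\frac{|\varphi|^2}{|g|^2}=\zeta_k\,\varrho_{k+1}(\varphi).$$
This proves (iii) and completes the proof of Theorem 2.2. ∎
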